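\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof that Consensus String with Outliers Has No EPTAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A few badly corrupted reads can distort the consensus computed during error
correction. Boucher, Lo and Lokshtanov modelled their removal by the
{\em Consensus String with Outliers} problem: discard $k$ of $n$ given strings so
that the rest have small total Hamming distance to a single string. Their main
theorem says that minimizing this distance admits no efficient polynomial-time
approximation scheme (EPTAS) unless FPT=W[1], even for binary strings. Their proof
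compares random walks with steps of unequal length and then derandomizes the
construction. We give a direct reduction from {\em Clique}, analyzed by two short
counting arguments. It yields the following.
\begin{itemize}
\item The theorem holds as originally stated. The reduction is deterministic, runs
in polynomial time, and creates a gap of $1+1/(6t^4)$ for cliques of size $t$.
\item The same instances recover the W[1]-hardness of the problem parameterized by
$n-k$, and exclude an EPTAS for maximizing the number of retained strings unless
FPT=W[1].
\end{itemize}
The main idea is to add just enough all-zero strings that the majority in each
column becomes a logical AND.
\end{abstract}

\section{Introduction}

Sequencing errors can often be corrected by replacing a group of similar reads with
their consensus. This works poorly when some reads come from a contaminant or a
failed run, and such reads should be left out. Boucher, Lo and
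Lokshtanov~\cite{BLL11} expressed the task as follows, writing $d(x,y)$ for Hamming
distance.

\medskip
\noindent{\em Consensus String with Outliers}\\
{\em Input:} a multiset $S$ of $n$ strings of length $\ell$ over an alphabet
$\Sigma$, and integers $k,d\ge 0$.\\
{\em Question:} Are there a string $s$ and a submultiset $S^*\subseteq S$ of size
$n^*=n-k$ such that $\sum_{y\in S^*}d(s,y)\le d$?

\medskip
\noindent They considered two ways of turning this into an optimization problem.
\begin{itemize}
\item In {\em Min-distance Consensus String with Outliers}, $k$ is given and the
total distance is minimized.
\item In {\em Consensus String with Max Non-Outliers}, $d$ is given and $|S^*|$ is
maximized.
\end{itemize}
They gave polynomial-time approximation schemes for both. Their main result
\cite[Theorem~4]{BLL11} is that the first problem has no EPTAS unless FPT=W[1]. The
usual route to such a result is to show W[1]-hardness with the objective value as
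the parameter. That route is closed here, because over a fixed alphabet the problem
is fixed parameter tractable in $d$~\cite{BLL11}. A reduction must instead produce
large distances that are separated by a factor depending only on the parameter.

\paragraph{Our Results.}
We give a short proof of this theorem for the binary alphabet. Beyond counting, it
uses only the W[1]-hardness of {\em Clique} and Bertrand's postulate.

The original proof builds its strings from random blocks. The expected cost of a
column is then determined by the expected displacement of a random walk, in which
correlated strings make one long step. Most of the work goes into comparing these
walks, including an analysis of the second differences of a recurrence. Afterwards
the random bits are replaced by an almost independent sample space~\cite{AGHP92}.

These comparisons are needed because the cost of a column depends on how a majority
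vote of many bits turns out. We make the vote easy to read. Suppose a solution
consists of $m$ ordinary strings and $m-1$ all-zero strings. Its consensus has a $1$
exactly where {\em all} the ordinary strings do. If the ordinary strings have equally
many ones, the cost is therefore a constant plus the size of the union of their sets
of zeros. We give each edge of a graph a string whose zeros encode its two endpoints.
The cheapest choice of $m=\binom t2$ edges is then one with the fewest endpoints,
which is a $t$-clique if there is one. No expectation has to be computed, and nothing
has to be derandomized.

\subsection*{Related Work}

The plan of excluding an EPTAS through a gap that shrinks with the parameter is due
to Marx~\cite{Marx08}. It was carried out in~\cite{BLL11}, then by the same authors
for {\em Consensus Patterns}~\cite{BLL15}, and by Cygan et al.~\cite{CLPPS16} for
{\em Closest String}. We follow the same plan.

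Our gadgets also have precedents. Fellows, Gramm and Niedermeier~\cite{FGN06} reduce
{\em Clique} to motif search by selecting $\binom t2$ edges. They use template
strings to steer the consensus, and tag sections in which only one input string has
ones. Our all-zero strings and private blocks are variants of these devices. Boucher
et al.~\cite{BLLPW13} use edge incidence vectors and one all-zero string to count the
endpoints of a set of edges, for an objective that counts non-constant columns. We
encode vertices by the $q$-ary Hadamard code, that is, by the standard linear family
of universal hash functions~\cite{CW79}. Codes are a familiar source of gaps in
parameterized reductions; see~\cite{CLPPS16,KL21}. What we add is a combination of
these ingredients under which the sum of distances is given exactly by the size of a
union.

\subsubsection*{Preliminaries}

An {\em EPTAS} takes an instance of size $N$ and $\epsilon>0$, runs in time
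$f(1/\epsilon)N^{O(1)}$ for a computable $f$, and returns a solution within a factor
$1+\epsilon$ of the minimum (or $1-\epsilon$ of the maximum). The {\em Clique} problem
asks whether a simple graph $G=(V,E)$ has $t$ pairwise adjacent vertices.

\begin{proposition}[Downey and Fellows~\cite{DF95}]\label{prop:clique}
Clique parameterized by $t$ is W[1]-hard. In particular, if it can be solved in time
$g(t)|V|^{O(1)}$ for a computable $g$, then FPT=W[1].
\end{proposition}

For a multiset $S^*$ of binary strings of equal length, let
$\cost(S^*)=\min_s\sum_{y\in S^*}d(s,y)$. The minimum is attained by taking a
majority symbol at each position. Suppose $|S^*|=n^*$, and let $j_x$ be the number of
strings of $S^*$ with a $1$ at position $x$. This position costs
$\min(j_x,n^*-j_x)=j_x-\max(0,2j_x-n^*)$, so
\begin{equation}\label{eq:cost}
\cost(S^*)=\sum_x j_x-\sum_x\max(0,\,2j_x-n^*).
\end{equation}
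The first sum is the total number of ones in $S^*$.

\section{Hardness Results}\label{sec:hard}

\begin{theorem}\label{thm:main}
Unless FPT=W[1], Min-distance Consensus String with Outliers has no EPTAS, even over
the alphabet $\{0,1\}$.
\end{theorem}

Let $(G,t)$ be an instance of {\em Clique}, and put $m=\binom t2$. We assume $t\ge3$
and $|E|\ge m$, since other instances are trivial; in particular $t\le|V|$. We
construct $S$, $n^*$ and two thresholds $D_{yes}<D_{no}$. The optimum will be at most
$D_{yes}$ if $G$ has a $t$-clique, and at least $D_{no}$ if it does not.

\paragraph{Construction.}
By Bertrand's postulate there is a prime $q$ with $t(t+1)\le q\le 2t(t+1)$. Let $r$ be
the least positive integer with $q^r\ge|V|$, and identify the vertices with distinct
vectors in $\F_q^r$. Put
\[
h=q^r,\qquad U=\F_q^r\times\F_q,\qquad L=|U|=qh .
\]
Each vertex $v$ is represented by the set
\[
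H_v=\{(a,\,a\cdot v): a\in\F_q^r\}\subseteq U,
\]
where $a\cdot v=\sum_i a_iv_i$. For $F\subseteq E$, let $H(F)$ be the union of the sets
$H_v$ over all endpoints $v$ of edges in $F$.

Our strings have one position for each element of $U$. They also have, for each edge
$e=uv$, a {\em private block} of $2L+|H_u\cup H_v|$ further positions. The multiset $S$
consists of the following strings.
\begin{enumerate}
\item For each edge $e=uv$, a string $s_e$ with ones on $U\setminus(H_u\cup H_v)$ and
on the private block of $e$, and zeros elsewhere. It has exactly $3L$ ones.
\item $m-1$ copies of the all-zero string.
\end{enumerate}
We ask for $n^*=2m-1$ strings, so the number of outliers is $k=|E|-m$. There are fewer
than $2|E|$ strings, each of length at most $(1+3|E|)L$, and $L\le q^2|V|$. As
$t\le|V|$, the construction takes polynomial time.

The first lemma shows that the size of $H(F)$ detects cliques.

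\begin{lemma}\label{lem:union}
Let $F$ be a set of $m$ edges. If $F$ is the edge set of a $t$-clique, then
$|H(F)|\le th$. Otherwise $|H(F)|\ge th+h/2$.
\end{lemma}

\begin{proof}
Each $H_v$ has $h$ elements, which gives the first statement. For $u\ne v$, the
equation $a\cdot(u-v)=0$ has $h/q$ solutions $a$, so $|H_u\cap H_v|=h/q$. The only
simple graph with $\binom t2$ edges and at most $t$ vertices is the $t$-clique. Hence
in the second case $F$ has at least $t+1$ endpoints. Choose $t+1$ of them. The union
of their sets has size at least the sum of the sizes minus the sum of the pairwise
overlaps, so
\[
|H(F)|\ \ge\ (t+1)h-\binom{t+1}{2}\frac hq\ \ge\ th+\frac h2 . \qedhere
\]
\end{proof}

The second lemma relates the cost of a solution to $H(F)$. Since $S$ has only $m-1$
all-zero strings, every solution contains at least $m$ edge strings.

\begin{lemma}\label{lem:cost}
Let $S^*\subseteq S$ have size $2m-1$, and let $F=\{e\in E:s_e\in S^*\}$. If $|F|=m$,
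then $\cost(S^*)=(3m-1)L+|H(F)|$. If $|F|>m$, then $\cost(S^*)\ge 3mL$.
\end{lemma}

\begin{proof}
Write $|F|=m+i$ with $i\ge0$. The first sum in~\eqref{eq:cost} is $3L(m+i)$. Private
positions add nothing to the second sum, because there $j_x\le1$ while $n^*\ge5$. For
each of the $L$ positions $x\in U$ we have $j_x\le m+i$, and so $2j_x-n^*\le 2i+1$.

If $i\ge1$, then $2i+1\le3i$, and $\cost(S^*)\ge 3L(m+i)-3iL=3mL$.

If $i=0$, a position $x\in U$ adds $1$ to the second sum when $j_x=m$, and $0$
otherwise. We have $j_x=m$ exactly when every $s_e$ with $e\in F$ has a $1$ at $x$,
that is, when $x\notin H(F)$. Thus $\cost(S^*)=3mL-(L-|H(F)|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
D_{yes}=(3m-1)L+th,\qquad D_{no}=D_{yes}+h/2 .
\]
Since $L=qh>th+h/2$, both thresholds are less than $3mL$.

If $G$ has a $t$-clique, select the strings of its $m$ edges and the $m-1$ all-zero
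strings. By the two lemmas, the cost is at most $D_{yes}$. If $G$ has no $t$-clique,
every solution costs at least $D_{no}$. This follows from the two lemmas when
$|F|=m$, and from Lemma~\ref{lem:cost} and $3mL>D_{no}$ when $|F|>m$.

Let $\epsilon=1/(6t^4)$. We have $mq\le t^2(t^2-1)<t^4$, so
\[
\epsilon D_{yes}<\frac{3mqh}{6t^4}<\frac h2,
\qquad\text{that is,}\qquad (1+\epsilon)D_{yes}<D_{no}.
\]
Therefore a $(1+\epsilon)$-approximate solution has total distance less than $D_{no}$
if and only if $G$ has a $t$-clique. An EPTAS would decide {\em Clique} in time
$f(6t^4)|V|^{O(1)}$, and Proposition~\ref{prop:clique} would give FPT=W[1].
\end{proof}

The theorem holds for every larger alphabet as well, since an optimal consensus of
binary strings is binary. Repeated strings can also be avoided. Give each string one
new position at which it alone has a $1$. This raises every cost by exactly $n^*$, and
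$D_{yes}+n^*<4mL$, so the proof goes through with $\epsilon=1/(8t^4)$.

\section{Parameterized Intractability Results}

Our instances also give the two consequences that were drawn directly from the
original reduction in~\cite[Theorem~6 and the remark after it]{BLL11}.

\begin{theorem}\label{thm:param}
Over the alphabet $\{0,1\}$, Consensus String with Outliers is W[1]-hard when
parameterized by $n^*$, and Consensus String with Max Non-Outliers has no EPTAS unless
FPT=W[1].
\end{theorem}

\begin{proof}
Use the construction above with $d=D_{yes}$. Some $n^*$ strings have cost at most $d$
exactly when $G$ has a $t$-clique, and $n^*=t(t-1)-1$ depends only on $t$. This proves
the first statement.

Deleting a string never increases the cost. Hence the optimum of the maximization
problem is at least $n^*$ exactly when $G$ has a $t$-clique. In that case an EPTAS run
with $\epsilon=1/(2n^*)$ returns at least $n^*-1/2$ strings, and so at least $n^*$.
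Otherwise it returns fewer than $n^*$. This decides {\em Clique} in time
$f(2n^*)|V|^{O(1)}$.
\end{proof}

\section{Conclusions and Future Work}

Once all-zero strings turn the majority into an AND, the hardness of approximating
{\em Min-distance Consensus String with Outliers} comes down to counting the endpoints
of a set of edges. The reduction also gives an explicit trade-off. An approximation
scheme with running time $f(1/\epsilon)N^{g(1/\epsilon)}$, where $g\ge1$, would solve
{\em Clique} in time $f(6t^4)|V|^{O(g(6t^4))}$. An exponent of $o(\epsilon^{-1/4})$
would therefore give an $f(6t^4)|V|^{o(t)}$-time algorithm for {\em Clique}. The scheme
of~\cite{BLL11} has exponent $O(\epsilon^{-4}\log(1/\epsilon))$ over a fixed alphabet,
and our argument does not determine the best possible dependence on $\epsilon$.

\end{document}
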